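# A short proof of the realisation of KMS bundles on classifiable C\*-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neagu realised prescribed simplex bundles as KMS bundles on unital UCT Kirchberg algebras and, for compact bundles, on finite classifiable C\*-algebras of real rank zero. We give one short proof of both theorems. It also shows that neither compactness nor real rank zero is needed.

## 1. Introduction

A C\*-algebra is *classifiable* if it is unital, simple, separable, nuclear, $\mathcal Z$-stable and satisfies the UCT. The classifiable algebras $A$ with empty trace simplex $T(A)$ are the unital UCT Kirchberg algebras.

A *proper simplex bundle* $(S,\pi)$ is a second countable locally compact Hausdorff space $S$ with a proper continuous map $\pi:S\to\mathbb R$ such that:

- each fibre $S_\beta=\pi^{-1}(\beta)$ is a metrisable Choquet simplex, possibly empty;
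- the continuous fibrewise affine real functions separate the points of $S$.

Isomorphisms are fibrewise affine homeomorphisms over $\mathbb R$. The *KMS bundle* of a flow is the space of pairs $(\omega,\beta)$ where $\omega$ is a $\beta$-KMS state.

### Known results

Building on [BEH, BEK, T], a proper simplex bundle with $S_0\cong T(A)$ has been realised by a flow on $A$ in the following cases.

- Elliott–Thomsen [ET]: $A$ is a unital simple infinite-dimensional AF algebra.
- Elliott–Sato–Thomsen [EST]: $A=\mathcal Z$ and $S$ is compact, or $A$ is a unital UCT Kirchberg algebra with torsion-free $K_1$.
- Elliott–Sato [ES]: $A=\mathcal Z$, and hence any unital separable monotracial $\mathcal Z$-stable algebra.
- Neagu [N, Theorem A]: $A$ is any unital UCT Kirchberg algebra.
- Neagu [N, Theorem B]: $A$ is stably finite, classifiable and of real rank zero, and $S$ is compact.

### What is new

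**Theorem.** *Let $A$ be classifiable, and let $(S,\pi)$ be a proper simplex bundle with $S_0$ affinely homeomorphic to $T(A)$; both may be empty. Then $A$ has a $2\pi$-periodic flow whose KMS bundle is isomorphic to $(S,\pi)$.*

This contains both theorems of [N] and removes the two extra hypotheses of the second. As in earlier work, we obtain $A$ from a corner of a crossed product by $\mathbb Z$. Two changes shorten the argument.

1. **The bundle goes into the traces, not into $K_0$.** Traces can be prescribed independently of K-theory, so no dimension group needs to be constructed.
2. **The temperature scale is made bounded.** For the dual flow, $\beta$-KMS states correspond to traces scaled by $e^{-\beta}$. For unbounded $\beta$ this forces a non-simple coefficient algebra. We use an explicit circle action on $\mathcal Z$ to replace $e^{-\beta}$ by an injective function of $\beta$ with values in $[\frac12,2]$. A simple coefficient algebra then always suffices.

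The proof uses no Rokhlin dimension, nuclear dimension estimates or KMS weights, and no classification or regularity theory for non-simple algebras. It quotes no earlier result on KMS bundles. Its deep inputs are (C) and (R) below. Both are used in [N] for the finite case; we use them for both cases.

**Credit.** The crossed product method is from [BEH], and the use of Laurent polynomials over $K_0(A)$ is from [T, ET]. Lemma 3 is essentially in [BEK, EST] and is reproved here. The connecting maps in Section 3 are a variant of those of [JS]. The Bernoulli shift in Section 5 is a noncommutative version of a device of Christensen and Vaes [CV, §4].

## 2. Background

The *invariant* of a unital algebra $A$ is $(K_0(A),[1],K_1(A),T(A),\rho_A)$, where $\rho_A:K_0(A)\to\operatorname{Aff}T(A)$ is the pairing.

**(C) Classification** ([CGSTW, Theorem 9.9]; see also [GLN, P]). Every isomorphism between the invariants of two classifiable algebras is induced by a $*$-isomorphism.

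**(R) Range** ([E]; see [CGSTW, Remark 2.5]). Let $G_0,G_1$ be countable abelian groups, $g\in G_0$, and $\Delta$ a nonempty metrisable Choquet simplex. Let $\rho:G_0\to\operatorname{Aff}\Delta$ be a homomorphism with $\rho(g)=1$. Then $(G_0,g,G_1,\Delta,\rho)$ is the invariant of a classifiable algebra $B$. Every $k\in G_0$ with $\rho(k)$ strictly positive is the class of a projection in $B\otimes\mathcal K$.

From [JS] we use the following facts. A simple monotracial inductive limit of prime dimension drop algebras with unital injective connecting maps is isomorphic to $\mathcal Z$. Also $\mathcal Z^{\otimes\infty}\cong\mathcal Z$, and tensoring with $\mathcal Z$ does not change K-theory, traces or their pairing.

We regard a $2\pi$-periodic flow as an action $\theta$ of $\mathbb T$. Call $a$ *polynomial* if $z\mapsto\theta_z(a)$ is a Laurent polynomial. Then $\theta_z(a)$ makes sense for all $z\in\mathbb C\setminus\{0\}$. **We write $t=e^{-\beta}$ throughout.** A state $\omega$ is $\beta$-KMS if
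$$\omega(ab)=\omega(b\,\theta_t(a))$$
for all polynomial $a,b$. It suffices to check this on a dense invariant $*$-algebra of polynomial elements. KMS states on simple algebras are faithful. See [BR, §5.3.1] for these facts.

At $\beta=0$ this definition admits all tracial states, whereas [N] admits only the invariant ones. Our final flow fixes all traces, so the two conventions agree for it.

**Lemma 1.** *Let $D_1,D_2$ be unital algebras with circle actions, and suppose $D_2$ has exactly one $\beta$-KMS state $\varphi$. Then the $\beta$-KMS states of $D_1\otimes D_2$ are the states $\omega_1\otimes\varphi$ with $\omega_1$ a $\beta$-KMS state of $D_1$.*

*Proof.* Such products are KMS. Conversely, if $\omega$ is KMS and $b\in D_1$ is positive, then $a\mapsto\omega(b\otimes a)$ is a positive KMS functional. It therefore equals $\omega(b\otimes1)\varphi$. ∎

By induction and density, an infinite tensor product of algebras with unique $\beta$-KMS states has the product state as its unique $\beta$-KMS state.

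## 3. A circle action on $\mathcal Z$

This section is independent of $A$ and $S$, and is needed only for non-compact bundles (see the final remark). Put
$$R_-(t)=1+(t-1)^2(t+1),\qquad R_+(t)=1+2t(t-1)^2,\qquad \lambda=R_+/R_-.$$
The derivative of $\lambda$ is $(t-1)^2\big(3+2(t-1)^2\big)/R_-(t)^2$. Thus $\lambda$ extends to an increasing homeomorphism $[0,\infty]\to[\frac12,2]$, and $\lambda(1)=1$.

**Proposition 2.** *There are circle actions $\sigma^\pm$ on $\mathcal Z$ and unitaries $w_z\in\mathcal Z$, given by a Laurent polynomial in $z\in\mathbb T$, with*
$$w_{zz'}=w_z\sigma^-_z(w_{z'}),\qquad \sigma^+_z=\operatorname{Ad}w_z\circ\sigma^-_z,$$
*such that:*

(a) *for every $\beta$, each $\sigma^\pm$ has exactly one $\beta$-KMS state $\varphi^\pm_\beta$;*

(b) *$\varphi^-_\beta(aw_t)=\lambda(t)\varphi^+_\beta(a)$ for all $a\in\mathcal Z$ and all $\beta$;*

(c) *$\sigma^-$ fixes a non-scalar unitary $v$.*

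*Proof.* **Building blocks.** For finite-dimensional unitary representations $P,Q$ of $\mathbb T$, put $\chi_P(z)=\operatorname{Tr}P_z$, $U=P\otimes Q$ and
$$I(P,Q)=\{f\in C([0,1],\operatorname{End}(P\otimes Q)):\ f(0)\in\operatorname{End}P\otimes1,\ f(1)\in1\otimes\operatorname{End}Q\}.$$
Let $\mathbb T$ act by $\sigma_z^-=\operatorname{Ad}U_z$. Fix $\beta$ and set
$$\hat f(s)=\operatorname{Tr}(U_tf(s))/\operatorname{Tr}U_t.$$
Each functional $f\mapsto\hat f(s)$ is a $\beta$-KMS state. Moreover, every $\beta$-KMS state $\varphi$ satisfies
$$\varphi(f)=\varphi(\hat f\cdot1).\tag{1}$$
Indeed, each fibre is a full matrix algebra on which $\sigma_t^-=\operatorname{Ad}h$, with $h=P_t$, $U_t$ or $Q_t$. In that fibre the elements $ab-b\sigma^-_t(a)=[a,bh]h^{-1}$ span the kernel of $\operatorname{Tr}(h\,\cdot)$. By a partition of unity on $[0,1]$, the function $f-\hat f\cdot1$ lies in the closed span of the elements $ab-b\sigma_t^-(a)$ of $I(P,Q)$. This proves (1).

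**The limit.** Start with any $P,Q$ of coprime dimensions $p,q$, each containing the trivial representation. Let $F$ be the flip on $Q\otimes Q$. The unitaries $c_s=1_P\otimes\exp(i\pi s(1-F)/2)$ run from $1$ to $1_P\otimes F$ and commute with the representation $P\otimes Q\otimes Q$. Define
$$\iota:I(P,Q)\to I(P\oplus(P\otimes Q),\,Q),\qquad \iota(f)(s)=f(s)\oplus c_s\big(f(\tfrac{1+s}2)\otimes1_Q\big)c_s^*.$$
If $f(0)=a\otimes1$ and $f(1)=1\otimes b$, then $\iota(f)(0)=(a\oplus f(\frac12))\otimes1$ and $\iota(f)(1)=1\otimes b$. So $\iota$ is an equivariant unital embedding. The new dimensions $p(1+q)$ and $q$ are again coprime, and
$$\widehat{\iota(f)}(s)=\frac{\hat f(s)+\chi_Q(t)\,\hat f(\frac{1+s}2)}{1+\chi_Q(t)}.\tag{2}$$
Exchanging the roles of the endpoints gives an embedding $I(P,Q)\to I(P,\,Q\oplus(Q\otimes P))$, with $s/2$ in place of $(1+s)/2$. Apply the two constructions alternately, and let $\sigma^-$ be the action on the inductive limit. For $f$ in some stage, write $f_n$ for its image in stage $n$.

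Since $\chi_Q(t)\ge1$, the averaging operator in (2) multiplies Lipschitz constants by at most $3/4$. So does its mirror image. Lipschitz functions are dense in $C[0,1]$, so the successive averages $\hat f_n$ converge uniformly to a constant $\varphi^-_\beta(f)$. This defines a $\beta$-KMS state on the limit, and by (1) there is no other. Taking $\beta=0$ shows that the limit is monotracial.

Now let $f\ne0$. Some composite $\xi$ of the maps $s\mapsto s/2$ and $s\mapsto(1+s)/2$ sends $[0,1]$ into $\{s:f(s)\neq0\}$. For large $n$, every $f_n(s)$ has a direct summand unitarily equivalent to $f(\xi(s))$. Thus $f_n$ vanishes nowhere, so it generates stage $n$ as an ideal. Hence the limit is simple and is isomorphic to $\mathcal Z$. For (c), take $v(s)=e^{is}1$ in the first stage.

**The cocycle.** We now specify the first stage. Let $H=3+4t+4t^2+3t^3+2t^4+t^5$. Then
$$\begin{aligned}
HR_-&=6+5t+t^2+t^3+t^4+t^5+t^7+t^8,\\
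HR_+&=3+10t+t^3+t^5+2t^8,\\
(1+tH)R_-&=2+5t+4t^2+2t^3+t^4+t^5+t^6+t^8+t^9,\\
(1+tH)R_+&=1+5t+6t^2+2t^3+t^4+t^6+2t^9.
\end{aligned}$$
All coefficients are nonnegative. So there are representations $P^\pm$ on $\mathbb C^{17}$ and $Q^\pm$ on $\mathbb C^{18}$ with characters $HR_\pm$ and $(1+tH)R_\pm$. Take $I(P^-,Q^-)$ as the first stage, so that $U=P^-\otimes Q^-$.

The representations $P^+\otimes Q^-$ and $P^-\otimes Q^+$ have the same character. Conjugating by a path of unitaries therefore gives a path $W(s)$ of equivalent representations from the first to the second. Put
$$w_z(s)=W_z(s)U_z^{-1}.$$
Then $w_z(0)=P_z^+(P_z^-)^{-1}\otimes1$ and $w_z(1)=1\otimes Q_z^+(Q_z^-)^{-1}$, so $w_z\in I(P^-,Q^-)$. The cocycle identity holds because $W(s)$ and $U$ are representations. Also $\hat w_t(s)=\operatorname{Tr}W_t(s)/\operatorname{Tr}U_t=\lambda(t)$, so $\varphi^-_\beta(w_t)=\lambda(t)$ by (1).

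The rest is the usual perturbation argument for $\sigma^+=\operatorname{Ad}w\circ\sigma^-$. With $r=\sqrt t$, the formula for $w$ gives $w_t=w_r\sigma^-_t(w_r^*)$. Hence $\varphi_\beta^-(aw_t)=\varphi_\beta^-(w_r^*aw_r)$, and $\varphi^+_\beta:=\lambda(t)^{-1}\varphi^-_\beta(\,\cdot\,w_t)$ is a state. It is $\beta$-KMS for $\sigma^+$ because
$$\varphi_\beta^-(b\,\sigma^+_t(a)w_t)=\varphi_\beta^-(bw_t\,\sigma^-_t(a))=\varphi_\beta^-(abw_t).$$
If $\psi$ is any $\beta$-KMS state for $\sigma^+$, the same argument with $U$ and $W$ exchanged shows that $\psi(\,\cdot\,w_t^{-1})$ is a positive $\beta$-KMS functional for $\sigma^-$. It is thus a multiple of $\varphi^-_\beta$, so $\psi=\varphi^+_\beta$. ∎

## 4. The coefficient algebra

Fix $A$ and $(S,\pi)$ as in the Theorem, and identify $S_0$ with $T(A)$. Form $\bar S=S\sqcup\{\pm\infty\}$, where the sets $\{\pm\infty\}\cup\{x:\pm\pi(x)>n\}$ are basic neighbourhoods of the new points. Since $\pi$ is proper, $\bar S$ is compact and metrisable. The map $\pi$ extends continuously to $\bar S\to[-\infty,\infty]$.

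Let $V$ be the separable Banach space of continuous fibrewise affine real functions on $\bar S$. It contains the constants and is a module over $C([-\infty,\infty],\mathbb R)$ via $\pi$. It separates points: within a fibre, multiply a separating function on $S$ by a compactly supported cutoff on $\mathbb R$.

Let $\Delta$ be the state space of $V$. Then $V=\operatorname{Aff}\Delta$ by Kadison duality, and $x\mapsto\operatorname{ev}_x$ embeds $\bar S$ topologically in $\Delta$. Put
$$m=\lambda(e^{-\pi})\in V,\qquad \tfrac12\le m\le2.$$

**Lemma 3.**

(a) *Restriction $V\to\operatorname{Aff}S_\beta$ is onto whenever $S_\beta\neq\emptyset$.*

(b) *$\Delta$ is a nonempty metrisable Choquet simplex.*

(c) *Let $\beta\in\mathbb R$ and $\tau\in\Delta$. Then $\langle\tau,mf\rangle=\lambda(t)\langle\tau,f\rangle$ for all $f\in V$ if and only if $\tau=\operatorname{ev}_x$ for some $x\in S_\beta$.*

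*Proof.* (a) The range contains the constants and separates points, so it is dense in $\operatorname{Aff}S_\beta$. Multiplying by a cutoff around $\beta$ shows that each $h$ in the range has a preimage of norm at most $2\|h\|$. So the range is also closed.

(b) A compact convex set is a simplex exactly when its continuous affine functions have Riesz interpolation for the strict order [A, II.3]. Let $f_1,f_2<g_1,g_2$ in $V$. For each $\beta\in[-\infty,\infty]$, part (a) gives $h_\beta\in V$ with $f_i<h_\beta<g_j$ on the fibre over $\beta$; take $h_\beta=0$ if that fibre is empty. By compactness of $\bar S$, these inequalities persist over a neighbourhood of $\beta$. A finite partition of unity on $[-\infty,\infty]$ glues the $h_\beta$ to an interpolant in $V$.

(c) By Hahn–Banach, $\tau$ is given by a probability measure $\mu$ on $\bar S$. The eigenvalue equation gives $\int(m-\lambda(t))^2\,d\mu=0$. Since $\lambda$ is injective, $\mu$ is concentrated on $S_\beta$. Thus $\tau$ is evaluation at the barycentre of $\mu$. The converse is clear. ∎

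Let $y$ be an indeterminate and $\Lambda=\mathbb Z[y,y^{-1},(1-y)^{-1}]$. Put
$$G_0=K_0(A)[y,y^{-1}]\oplus\Lambda,\qquad G_1=K_1(A)[y,y^{-1}],\qquad g=([1_A],1).$$
There are exact sequences
$$0\longrightarrow G_i\xrightarrow{\,1-y\,}G_i\longrightarrow K_i(A)\longrightarrow0,\tag{3}$$
where the quotient map kills $\Lambda$ and sets $y=1$. It sends $g$ to $[1_A]$.

If $T(A)\ne\emptyset$, use Lemma 3(a) to choose a linear section $L:\operatorname{Aff}T(A)\to V$ of the restriction map with $L(1)=1$. Neither continuity nor positivity of $L$ is required. Define $\rho:G_0\to V$ by
$$\rho\Big(\sum_nk_ny^n,\ r\Big)=\begin{cases}\sum_n m^nL(\rho_A(k_n))&\text{if }T(A)\neq\emptyset,\\ r(m)&\text{if }T(A)=\emptyset.\end{cases}$$
The second formula makes sense because $m$ omits the value $1$ when $S_0=\emptyset$. In both cases $\rho(g)=1$ and $\rho(yk)=m\rho(k)$.

By (R) there is a classifiable algebra $B$ with invariant $(G_0,g,G_1,\Delta,\rho)$. Put $\mathcal B=B\otimes\mathcal K$ and $e=1\otimes e_{11}$, so that $B=e\mathcal Be$. Restriction identifies the densely finite lower semicontinuous traces on $\mathcal B$ with the bounded positive traces on $B$, and hence with the positive functionals on $V$.

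**Lemma 4.** *There is an automorphism $\gamma$ of $\mathcal B$ which acts on $G_0$ and $G_1$ as multiplication by $y$, and satisfies $\langle\tau\circ\gamma,f\rangle=\langle\tau,mf\rangle$ for all such traces $\tau$ and all $f\in V$.*

*Proof.* Since $\rho(yg)=m$ is strictly positive, $yg$ is the class of a projection $p\in\mathcal B$. The full corner $p\mathcal Bp$ is classifiable. Its K-groups are $G_0,G_1$, its unit class is $yg$, and its trace simplex is $\{\tau\ge0:\langle\tau,m\rangle=1\}$.

The map $\tau\mapsto\langle\tau,m\,\cdot\,\rangle$ is an affine homeomorphism of this simplex onto $\Delta$. Since $\rho(yk)=m\rho(k)$, this map and multiplication by $y$ form an isomorphism from the invariant of $B$ to that of $p\mathcal Bp$. By (C) it is induced by an isomorphism $\psi:B\to p\mathcal Bp$.

Brown's theorem [B] gives an isomorphism $p\mathcal Bp\otimes\mathcal K\to\mathcal B$ that induces the same maps on K-theory and traces as the inclusion of $p\mathcal Bp$. Let $\gamma$ be its composite with $\psi\otimes\mathrm{id}_{\mathcal K}$. ∎

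## 5. The flow and its KMS states

Let $N=\bigotimes_{k\in\mathbb Z}\mathcal Z\cong\mathcal Z$. Write $a^{(k)}$ for $a$ placed in factor $k$, and let $\delta$ be the shift $a^{(k)}\mapsto a^{(k+1)}$. The circle action
$$\Sigma=\bigotimes_{k<0}\sigma^-\otimes\bigotimes_{k\ge0}\sigma^+$$
has, by Lemma 1, the unique $\beta$-KMS state
$$\Phi_\beta=\bigotimes_{k<0}\varphi_\beta^-\otimes\bigotimes_{k\ge0}\varphi_\beta^+.$$
Put
$$C=(\mathcal B\otimes N)\rtimes_{\gamma\otimes\delta}\mathbb Z,\qquad D=eCe.$$
We regard $N$ and the implementing unitary $u$ as multipliers of $C$. Since $\Sigma_z\circ\delta=\operatorname{Ad}w_z^{(0)}\circ\delta\circ\Sigma_z$, the formulas
$$\theta_z|_{\mathcal B\otimes N}=\mathrm{id}\otimes\Sigma_z,\qquad\theta_z(u)=w_z^{(0)}u$$
define automorphisms of $C$. They form a circle action because $\sigma^+_z(w_{z'})w_z=w_{zz'}$. This action fixes $e$, so it restricts to $D$.

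The product states $\Phi_\beta\circ\delta^{-1}$ and $\Phi_\beta$ differ only in factor $0$, where they are $\varphi^-_\beta$ and $\varphi_\beta^+$ respectively. Proposition 2(b) therefore gives $\Phi_\beta(u^{-1}a\,\theta_t(u))=\lambda(t)\Phi_\beta(a)$ for $a\in N$. Iterating the bijection $a\mapsto u^{-1}a\,\theta_t(u)$ of $N$ gives
$$\Phi_\beta\big(u^{-n}a\,\theta_t(u^n)\big)=\lambda(t)^n\,\Phi_\beta(a)\qquad(a\in N,\ n\in\mathbb Z).\tag{4}$$

Let $E:D\to B\otimes N$ be the canonical conditional expectation.

**Lemma 5.** *For every $\beta\in\mathbb R$, the $\beta$-KMS states of $D$ are exactly the states $\omega_x=(\operatorname{ev}_x\otimes\Phi_\beta)\circ E$ with $x\in S_\beta$.*

*Proof.* Let $N_0\subset N$ be the span of the finite elementary tensors of polynomial elements. The elements
$$X=bau^n\qquad(n\in\mathbb Z,\ b\in e\mathcal B\gamma^n(e),\ a\in N_0)$$
span a dense invariant $*$-algebra of polynomial elements of $D$.

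Let $\omega$ be a $\beta$-KMS state. By Lemma 1, $\omega|_{B\otimes N}=\tau\otimes\Phi_\beta$ for some $\tau\in T(B)=\Delta$. We first show that $\omega(X)=0$ when $n\ne0$.

Identify $N$ with $e\otimes N\subset D$. Put $q_k=v^{(k)}(v^{(k+n)})^*$ and $\kappa=|\varphi^-_\beta(v)|^2$. We have $\kappa<1$, since $\varphi_\beta^-$ is faithful and $v$ is a non-scalar unitary. For $k\ll0$, the unitary $v^{(k)}$ is fixed by $\theta$, and $v^{(k+n)}$ commutes with $a$. Hence
$$\omega(X)=\omega\big(v^{(k)}X(v^{(k)})^*\big)=\omega(q_kX).$$
For each $a'\in N_0$ and $k\ll0$, we also have $\omega(q_ka')=\kappa\,\omega(a')$. If $\Omega$ is the GNS vector of $\omega$, the unit vectors $q_k^*\Omega$ lie in $\overline{N\Omega}$. They therefore converge weakly to $\kappa\Omega$ as $k\to-\infty$. Thus $\omega(X)=\kappa\,\omega(X)$, so $\omega(X)=0$. This proves $\omega=(\tau\otimes\Phi_\beta)\circ E$.

It remains to decide for which $\tau\in\Delta$ the state $\omega=(\tau\otimes\Phi_\beta)\circ E$ is $\beta$-KMS. Both sides of the KMS identity vanish on monomials whose degrees in $u$ do not add up to zero. So it suffices to test $X=bau^n$ against $Y=u^{-n}b'a'$, where $b'\in\gamma^n(e)\mathcal Be$ and $a'\in N_0$. We have
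$$\omega(XY)=\tau(bb')\,\Phi_\beta(aa').$$
By (4), the trace property of $\tau\circ\gamma^{-n}$ and the KMS property of $\Phi_\beta$,
$$\begin{aligned}
\omega(Y\theta_t(X))&=\tau(\gamma^{-n}(b'b))\;\Phi_\beta\big(u^{-n}a'\,\Sigma_t(a)\,\theta_t(u^n)\big)\\
&=\lambda(t)^n\,\tau(\gamma^{-n}(bb'))\,\Phi_\beta(aa').
\end{aligned}$$
For each $n$, the products $bb'$ span a dense subspace of $B$, because $\mathcal B$ is simple. Hence $\omega$ is $\beta$-KMS if and only if $\tau\circ\gamma=\lambda(t)\tau$. By Lemmas 4 and 3(c), this holds exactly when $\tau=\operatorname{ev}_x$ with $x\in S_\beta$. ∎

In particular, a $\beta$-KMS state of $D$ is determined by its restriction to $B$. Since $\theta$ fixes $B$ pointwise, all tracial states of $D$ are $\theta$-invariant.

By Lemma 5, $(\omega_x,\pi(x))\mapsto x$ is a fibrewise affine bijection from the KMS bundle of $\theta$ onto $S$. It is continuous, because $\omega_x|_B=\operatorname{ev}_x$ and $\operatorname{ev}$ is a topological embedding. The part of a KMS bundle over a compact interval is compact, since the KMS identity is a closed condition on $(\omega,\beta)$. So the bijection is a homeomorphism over every compact interval, and hence a homeomorphism. **Thus the KMS bundle of $(D,\theta)$ is isomorphic to $(S,\pi)$.**

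## 6. Identifying the algebra

The trivial action on $\mathcal Z$ has the trace as its only $\beta$-KMS state, for every $\beta$. By Lemma 1, the flow $\theta\otimes\mathrm{id}$ on $D\otimes\mathcal Z$ also has KMS bundle $(S,\pi)$ and fixes all traces. It remains to prove $D\otimes\mathcal Z\cong A$.

Since $N\cong\mathcal Z$, the equivariant inclusion $\mathcal B\subset\mathcal B\otimes N$ identifies $K_i(\mathcal B\otimes N)$ with $G_i$, and $\gamma\otimes\delta$ acts as multiplication by $y$. No nonzero power of $y$ acts trivially on $\Lambda$. So all nonzero powers of $\gamma\otimes\delta$ are outer, and $C$ is simple by Kishimoto's theorem [K, Theorem 3.1]. Nuclearity and the UCT pass to crossed products by $\mathbb Z$, to full corners and to tensor products with $\mathcal Z$. Hence $D\otimes\mathcal Z$ is classifiable, and it has the same invariant as $D$.

The Pimsner–Voiculescu sequence [PV] and (3) show that the inclusion $B\subset D$ induces isomorphisms
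$$K_i(A)\cong G_i/(1-y)G_i\cong K_i(C)\cong K_i(D),$$
which send $[1_A]$ to $[e]=[1_D]$. Lemma 5 at $\beta=0$ gives the affine homeomorphism $x\mapsto\omega_x$ from $T(A)=S_0$ onto $T(D)$. For $k\in K_0(A)$ and $x\in T(A)$, the value of $\omega_x$ on the image of $k$ is
$$\rho(k,0)(x)=L(\rho_A(k))(x)=\rho_A(k)(x).$$
So the pairings agree, and (C) gives $D\otimes\mathcal Z\cong A$. This proves the Theorem. ∎

**Remark.** If $S$ is compact and nonempty, as in [N, Theorem B], Section 3 can be skipped. Take $\sigma^\pm$ trivial, $w_z=z$, $\lambda(t)=t$ and $\bar S=S$. Then $m=e^{-\pi}$ is bounded above and away from zero. The arguments of Sections 4–6 apply unchanged, with $\theta$ the dual action.

## References

[A] E. M. Alfsen, *Compact Convex Sets and Boundary Integrals*, Springer, 1971.

[B] L. G. Brown, Stable isomorphism of hereditary subalgebras of C\*-algebras, *Pacific J. Math.* 71 (1977).

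[BEH] O. Bratteli, G. A. Elliott, R. H. Herman, On the possible temperatures of a dynamical system, *Comm. Math. Phys.* 74 (1980).

[BEK] O. Bratteli, G. A. Elliott, A. Kishimoto, The temperature state space of a C\*-dynamical system II, *Ann. of Math.* 123 (1986).

[BR] O. Bratteli, D. W. Robinson, *Operator Algebras and Quantum Statistical Mechanics 2*, 2nd ed., Springer, 1997.

[CGSTW] J. R. Carrión, J. Gabe, C. Schafhauser, A. Tikuisis, S. White, Classifying \*-homomorphisms I: Unital simple nuclear C\*-algebras, arXiv:2307.06480.

[CV] J. Christensen, S. Vaes, KMS spectra for group actions on compact spaces, arXiv:2104.13890.

[E] G. A. Elliott, An invariant for simple C\*-algebras, in *Canadian Mathematical Society 1945–1995*, Vol. 3, 1996.

[ES] G. A. Elliott, Y. Sato, Rationally AF algebras and KMS states of $\mathcal Z$-absorbing C\*-algebras, *Publ. Res. Inst. Math. Sci.* 61 (2025), 557–609.

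[EST] G. A. Elliott, Y. Sato, K. Thomsen, On the bundle of KMS state spaces for flows on a $\mathcal Z$-absorbing C\*-algebra, *Comm. Math. Phys.* 393 (2022), 1105–1123.

[ET] G. A. Elliott, K. Thomsen, The bundle of KMS state spaces for flows on a unital C\*-algebra, arXiv:2109.06464.

[GLN] G. Gong, H. Lin, Z. Niu, A classification of finite simple amenable $\mathcal Z$-stable C\*-algebras, I and II, *C. R. Math. Acad. Sci. Soc. R. Can.* 42 (2020).

[JS] X. Jiang, H. Su, On a simple unital projectionless C\*-algebra, *Amer. J. Math.* 121 (1999).

[K] A. Kishimoto, Outer automorphisms and reduced crossed products of simple C\*-algebras, *Comm. Math. Phys.* 81 (1981).

[N] R. Neagu, The admissible KMS bundles on classifiable C\*-algebras, arXiv:2401.14096.

[P] N. C. Phillips, A classification theorem for nuclear purely infinite simple C\*-algebras, *Doc. Math.* 5 (2000).

[PV] M. Pimsner, D. Voiculescu, Exact sequences for K-groups and Ext-groups of certain cross-product C\*-algebras, *J. Operator Theory* 4 (1980).

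[T] K. Thomsen, The possible temperatures for flows on a simple AF algebra, arXiv:2012.03306.
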